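\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\PP{\mathbb P^1}
\def\bu{\mathbf u}
\def\cB{\mathcal B}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\cZ{\mathcal Z}
\def\eps{\varepsilon}
\def\mand{\qquad\text{and}\qquad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[The Gauss--Kuzmin law for powers of rationals]
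{Hecke neighbours and the Gauss--Kuzmin law for powers of rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study continued fractions of rational numbers whose numerators are perfect
powers. For any fixed $k$ and every large $q$, we show that the partial
quotients of $n^k/q$ follow the Gauss--Kuzmin law for almost all $n\le q^{1/k}$.
The results of O.~David and U.~Shapira (2018) and of O.~David, T.~Kim, R.~Mor
and U.~Shapira (2024) need $q^{1-o(1)}$ numerators. In particular, the law holds
for $(a/b)^k$ for almost all fractions $a/b$, and for these we obtain the upper
bound in the formula for the length proposed by M.~Mend\`es France. We derive
this from an equidistribution theorem, up to escape of mass, for the geodesics
attached to the numbers $n^k\xi$, which is uniform over all real $\xi$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

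\subsection{General set-up}
The behaviour of the Euclidean algorithm on a typical pair of integers has been
well understood since the work of Heilbronn~\cite{Heil} and Dixon~\cite{Dix}.
Much less is known when the input is restricted to a sparse set, such as the set
of perfect powers.

Let $[a_0;a_1,a_2,\ldots]$ be the continued fraction of a real number $\xi$. If
$\xi$ is rational, we take the shorter of its two expansions and write
$\ell(\xi)$ for its {\it length\/}, that is, for the index of the last partial
quotient. Given a word $\bu=(u_1,\ldots,u_r)$ of positive integers, we write
$\ell_\bu(\xi)$ for the number of $j\ge0$ with
\begin{equation}\label{eq:word}
(a_{j+1},\ldots,a_{j+r})=\bu .
\end{equation}
We also put
$$
\gamma(\bu)=\frac1{\log2}\int_{I(\bu)}\frac{dx}{1+x}
\mand \lambda=\frac{12\log2}{\pi^2},
$$
where $I(\bu)\subseteq[0,1]$ is the interval of numbers whose expansion starts
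with $\bu$. For almost all real $\xi$ the word $\bu$ appears with frequency
$\gamma(\bu)$, which is the {\it Gauss--Kuzmin law\/}, and by a theorem of L\'evy
the denominators $q_j$ of the convergents satisfy $j\sim\lambda\log q_j$,
see~\cite[Chapter~3]{EW}.

It is natural to expect that powers of rational numbers behave in the same way.
In particular, Mend\`es France~\cite{MF} asks whether
\begin{equation}\label{eq:MF}
\lim_{k\to\infty}\frac1k\,\ell\bigl((a/b)^k\bigr)=\lambda\log\min\{a,b\}
\end{equation}
for all coprime integers $a,b\ge2$. Here we consider the statistical form of
this problem, in which $k$ is arbitrary but fixed and the fraction varies. Our
main question is whether $(a/b)^k$ follows the Gauss--Kuzmin law for almost all
$a/b$, and we answer it affirmatively for every $k$.

\subsection{Previous results}
For a fixed fraction, Pourchet has shown that $\ell((a/b)^k)\to\infty$, see
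Corvaja and Zannier~\cite{CZ} for a generalisation.

Heilbronn~\cite{Heil} has proved that the mean of $\ell(a/q)$ over reduced
residues $a$ modulo $q$ is $(\lambda+o(1))\log q$. David and Shapira~\cite{DS}
have shown that almost all of these fractions follow the Gauss--Kuzmin law. Their
method applies to any set of $q^{1-o(1)}$ numerators for which there is no escape
of mass. David, Kim, Mor and Shapira~\cite{DKMS} have obtained a power saving: the
frequency of $\bu$ differs from $\gamma(\bu)$ by more than $\eps$ for only
$O(q^{1-c})$ numerators, where $c>0$ depends on $\bu$ and $\eps$. This covers,
for example, prime numerators.

Another line of work concerns the multiples of a given real number, see Aka and
Shapira~\cite{AS}, Einsiedler, Fishman and Shapira~\cite{EFS}, and Aka and Gonen
Cohen~\cite{AGC}. An important tool here is the classification, due to
Lindenstrauss~\cite{Lin}, of measures which are invariant under the adelic
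diagonal group. Einsiedler and Lindenstrauss~\cite{EL} have extended it to
subgroups of perfect powers.

\subsection{New results}
We are able to work with a single denominator, of arbitrary arithmetic structure.

\begin{theorem}\label{thm:fixed}
Fix an integer $k\ge1$, a word $\bu$ and $\eps>0$. As $q\to\infty$, all but
$o(q^{1/k})$ positive integers $n\le q^{1/k}$ satisfy
$$
\left|\frac{\ell_\bu(n^k/q)}{\ell(n^k/q)}-\gamma(\bu)\right|\le\eps
\mand
\frac{\lambda}{2k}-\eps\le\frac{\ell(n^k/q)}{\log q}\le\lambda+\eps .
$$
\end{theorem}

Taking $q=b^k$ and summing over $b$, we obtain the following.

\begin{cor}\label{cor:powers}
Fix $k$, $\bu$ and $\eps$ as above. As $N\to\infty$, all but $o(N^2)$ reduced
fractions $a/b$ with $1\le a<b\le N$ satisfy
$$
\left|\frac{\ell_\bu((a/b)^k)}{\ell((a/b)^k)}-\gamma(\bu)\right|\le\eps
\mand
\frac1k\,\ell\bigl((a/b)^k\bigr)\le(\lambda+\eps)\log b .
$$
\end{cor}

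Thus the frequencies of all words are determined. For the length we get the upper
bound suggested by~\eqref{eq:MF}, but only the order of magnitude from below, and
the conjecture~\eqref{eq:MF} itself remains open, see Section~\ref{sec:comm}.

Theorem~\ref{thm:fixed} comes from a result about arbitrary real numbers. Let
$D(\xi,T)$ be the number of $j\ge0$ with $q_j\le e^T$, and let $D_\bu(\xi,T)$ be
the number of those $j$ which also satisfy~\eqref{eq:word}.

\begin{theorem}\label{thm:real}
Fix $k$, $\bu$ and $\eps$ as above. If $\min\{N,T\}$ is large enough, then for
every $\xi\in\R$ all but at most $\eps N$ positive integers $n\le N$ satisfy
$$
\bigl|D_\bu(n^k\xi,T)-\gamma(\bu)D(n^k\xi,T)\bigr|\le\eps T
\quad\text{and}\quad D(n^k\xi,T)\le(\lambda+\eps)T .
$$
\end{theorem}

In turn, this follows from a statement about the space $X$ of lattices of
covolume one in $\R^2$, with its $\SL_2(\R)$-invariant probability measure $\mu$.
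We put
$$
\Lambda(\xi,t)=\bigl\{(e^{-t}x,\,e^t(x\xi-y)):~x,y\in\Z\bigr\}
$$
and define a probability measure $\mu_{\xi,T}$ on $X$ by
$$
\mu_{\xi,T}(f)=\frac1T\int_0^Tf(\Lambda(\xi,t))\,dt .
$$
Limits of measures are always taken against functions $f\in C_c(X)$.

\begin{theorem}\label{thm:lattice}
Fix $k\ge1$. Let $\xi_i\in\R$ be arbitrary, let $N_i,T_i\to\infty$, and let
$\cS_i\subseteq\{1,\ldots,N_i\}$ satisfy $\liminf\#\cS_i/N_i>0$. Then every limit
point of the measures
$$
\frac1{\#\cS_i}\sum_{n\in\cS_i}\mu_{n^k\xi_i,T_i}
$$
is of the form $c\mu$ with $0\le c\le1$.
\end{theorem}

The example $\xi_i=0$ shows that the factor $c$ cannot be omitted.

\subsection{Comparison with previous results}
For $k\ge2$ there are at most $q^{1/2}$ numerators in Theorem~\ref{thm:fixed}, so
all of them may lie in the exceptional sets of~\cite{DKMS,DS}. In fact no argument
based only on the number of numerators can succeed, since by a result of
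Hensley~\cite{Hen}, for any $\eta>0$ and infinitely many $q$ there are at least
$q^{1-\eta}$ fractions $a/q\in[0,1]$ whose partial quotients are bounded in terms of
$\eta$. The distribution of the points $n^k/q$ in $[0,1]$ describes only the
convergents with denominators up to about $q^{1/(2k)}$, whereas
Theorem~\ref{thm:fixed} concerns the whole expansion.

The classification theorems of~\cite{EL,Lin} require invariance under
multiplication, which holds in the limit for averages over multiplicative
F{\o}lner sets. Averages over $n\le N$ have no such invariance, and we do not use
these theorems.

Instead we extract from a typical $n$ several prime factors of very different
sizes, using the Tur\'an--Kubilius inequality as in K\'atai~\cite{Kat}. Each of
them replaces a lattice by a sublattice, and so gives an integer transition
matrix. We show that the matrices coming from the larger primes put the sublattice
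chosen by the smallest prime $p$ in a uniformly random position, after which the
equidistribution of Hecke points applies. For this we use the expansion method of
Bourgain and Gamburd~\cite{BG}. Its non-concentration hypothesis is verified on
average over $p$, in the spirit of the larger sieve of Gallagher~\cite{Gal} and of
the work of Breuillard and Gamburd~\cite{BrG}. The dependence between the matrices
is removed by the pinning argument of Montanari~\cite{Mon} and of Raghavendra and
Tan~\cite{RT}. The idea of using inert primes to escape from tori is due to
Bourgain and Lindenstrauss~\cite{BL}.

\subsection{Applications to monomials with irrational coefficients}
Weyl's inequality describes the convergents of $n^k\xi$, $n\le N$, with
denominators up to a small power of $N$. Theorem~\ref{thm:real} allows us to reach
any power.

\begin{theorem}\label{thm:irr}
Fix $k$, $\bu$ and $\eps$ as above, a real $A>0$, and an irrational $\xi$ which is
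not a Liouville number. As $N\to\infty$, all but $o(N)$ positive integers $n\le N$
satisfy
$$
\left|\frac{D_\bu(n^k\xi,A\log N)}{D(n^k\xi,A\log N)}-\gamma(\bu)\right|\le\eps .
$$
\end{theorem}

\section{Preparations}

\subsection{Notation and conventions}
The integer $k$ is fixed from now on. Constants implied by $O$ and $\ll$ may depend
on $k$ and, where these appear, on $\bu$, $\eps$, the test function $f$ and the
integer $s$ of Section~\ref{sec:chains}. Apart from the proof of
Theorem~\ref{thm:irr}, they never depend on $\xi$ or $t$. The letter $p$, with or
without subscripts, denotes a prime. We write $\E_{x\in\cS}$ for the average over a
finite set $\cS$.

Lattice vectors are rows, so $\SL_2(\R)$ acts on $X$ on the right. Points of
projective lines are represented by columns, on which matrices act on the left. We
write $\|W\|$ for the operator norm of a matrix $W$ and $\adj W$ for its adjugate.

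We use $\mathsf H$ and $\mathsf I$ for Shannon entropy and mutual information, and
refer to~\cite{CT} for the chain rule and for Pinsker's inequality.

\subsection{Lattices and Hecke neighbours}
The {\it height\/} $\hgt\Lambda$ of $\Lambda\in X$ is the reciprocal of the length
of its shortest nonzero vector. Two independent vectors of $\Lambda$ cannot both be
shorter than $1$. If $\Lambda'\subseteq\Lambda$ has index $h$, then
$h\Lambda\subseteq\Lambda'$, and so
\begin{equation}\label{eq:height}
h^{-1/2}\hgt\Lambda\le\hgt(h^{-1/2}\Lambda')\le h^{1/2}\hgt\Lambda .
\end{equation}
For each $\Lambda\in X$ we fix a matrix $g(\Lambda)\in\SL_2(\R)$ whose rows form a
reduced basis of $\Lambda$. Thus
$$
\Lambda=\Z^2g(\Lambda)\mand \|g(\Lambda)\|=\|g(\Lambda)^{-1}\|\ll\hgt\Lambda .
$$

\begin{lemma}\label{lem:exc}
Let $2\le A\le B$. In any interval of length $T$, the set of $t$ with
$A\le\hgt\Lambda(\xi,t)\le B$ has measure $O((1+T/\log A)\log(2B/A))$.
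\end{lemma}

\begin{proof}
A nonzero vector $(e^{-t}v_1,e^tv_2)$ has length between $1/B$ and $1/A$ for a set
of $t$ of measure $O(\log(2B/A))$. If its length is at most $1/A$ at $t_0$, then it
is less than $1$ for $|t-t_0|<\log A$. These intervals are disjoint for independent
vectors, so only $O(1+T/\log A)$ primitive vectors contribute.
\end{proof}

For $g\in\SL_2(\R)$ and $\tau\in\PP(\Z/p^k\Z)$ we define the {\it Hecke
neighbour\/}
$$
\cH_p(g,\tau)=p^{-k/2}\{vg:~v\in\Z^2,\ v\tau\equiv0\bmod p^k\}\in X .
$$
We need two classical facts about $f\in C_c(X)$. Firstly,
$\E_\tau f(\cH_p(g,\tau))\to\mu(f)$ as $p\to\infty$, uniformly for $\Z^2g$ in a
compact set, see~\cite{COU}. Secondly, the mean of $f$ over a closed horocycle
tends to $\mu(f)$ as the length of the horocycle tends to infinity, see~\cite{Sar}.

\begin{lemma}\label{lem:Hecke}
Let $f\in C_c(X)$ with $\mu(f)=0$, and let $\eps>0$. There is $B\ge1$ such that for
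all large $p$ and all $g\in\SL_2(\R)$ we have
$$
\left|\E_\tau f(\cH_p(g,\tau))\right|\le\eps,
$$
unless $B^{-1}\le p^{-k/2}\hgt(\Z^2g)\le B$.
\end{lemma}

\begin{proof}
By the first fact we may assume that $h=\hgt(\Z^2g)$ is large in terms of $f$ and
$\eps$. Take a basis $v,v'$ of $\Z^2g$ with $|v|=1/h$. Apart from a proportion
$1/(p+1)$, the neighbours have bases $p^{k/2}v$, $p^{-k/2}(v'+jv)$ with
$0\le j<p^k$. Put $\rho=p^{k/2}/h$. After a rotation, these lattices all contain
the primitive vector $(\rho,0)$, and they are the images of one of them under the
shears $(x,y)\mapsto(x+jy/h^2,y)$. So they are equally spaced, with the small step
$h^{-2}$, along a closed horocycle of length $\rho^2$.

Let $B$ be large. If $\rho<1/B$, then $f$ vanishes at these lattices. If $\rho>B$,
we use the uniform continuity of $f$ and the second fact, which holds uniformly
over the compact family of rotations of $f$.
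\end{proof}

\subsection{Continued fractions and lattices}
We call $\xi$ {\it generic\/} if $\mu_{\xi,T}\to\mu$ as $T\to\infty$. The diagonal
flow is ergodic with respect to $\mu$, and the lattices $\Lambda(\xi,0)$ form an
unstable horocycle. So the ergodic theorem implies that almost all $\xi$ are
generic, see~\cite[Chapters~9 and~11]{EW} for background.

In the next statement we allow the empty word, with $\gamma(\emptyset)=1$ and
$D_\emptyset=D$.

\begin{lemma}\label{lem:Phi}
For each word $\bu$ there is a bounded, compactly supported function $\Phi_\bu$ on
$X$, continuous $\mu$-almost everywhere, such that
$$
D_\bu(\xi,T)=T\mu_{\xi,T}(\Phi_\bu)+O(1)\mand \mu(\Phi_\bu)=\lambda\gamma(\bu).
$$
\end{lemma}

\begin{proof}
Call $v=(v_1,v_2)\in\Lambda$ {\it minimal\/} if $v_1>0$ and the only points of
$\Lambda$ in $[-v_1,v_1]\times[-|v_2|,|v_2|]$ are $0$ and $\pm v$. We order minimal
vectors by their first coordinates. Let $\Phi_\bu(\Lambda)$ be the number of
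minimal vectors $v^{(0)}$ with $1\le v_1^{(0)}<e$ whose successors
$v^{(1)},\ldots,v^{(r)}$ exist and satisfy
$\lfloor v_1^{(i)}/v_1^{(i-1)}\rfloor=u_i$ for $1\le i\le r$.

Such a vector $v^{(0)}$ is primitive, and by Minkowski's theorem its length is
between $1$ and $3$. Hence $\Phi_\bu$ vanishes when $\hgt\Lambda>3$, and it is
bounded. It is constant near any lattice which has no nonzero points on the
coordinate axes or on the lines $v_1=1$ and $v_1=e$.

By Lagrange's theorem on best approximations, the minimal vectors of
$\Lambda(\xi,t)$ correspond, with $O(1)$ exceptions, to the convergents of $\xi$,
and their first coordinates are $e^{-t}q_j$. Since
$\lfloor q_{j+1}/q_j\rfloor=a_{j+1}$ for $j\ge2$, we get the first formula. The
second follows on applying the first to a generic $\xi$ which satisfies the
Gauss--Kuzmin law and L\'evy's theorem.
\end{proof}

\subsection{Expansion modulo prime powers}
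Let $G=\SL_2(\Z/p^k\Z)$, where $p$ is large. We start with a quantitative form of a
lemma of Serre~\cite[Chapter~IV, \S3.4]{Se1}.

\begin{lemma}\label{lem:lift}
If a symmetric set $S\subseteq G$ contains the identity and maps onto
$\SL_2(\F_p)$, then $S^C=G$ for some $C$ depending only on $k$.
\end{lemma}

\begin{proof}
We may assume $k\ge2$. Let $G_j$ be the kernel of reduction modulo $p^j$. For
$1\le j<k$ we identify $G_j/G_{j+1}$ with $\mathfrak{sl}_2(\F_p)$, on which $G$ acts
by conjugation. It is enough to show that a bounded power of $S$ meets every class
of each $G_j/G_{j+1}$.

A nonzero element of $\mathfrak{sl}_2(\F_p)$ commutes with at most $2p$ elements of
$\SL_2(\F_p)$, so its orbit has at least $(p^2-1)/2$ elements. Using the trace form,
we see that the same holds for orbits of nontrivial additive characters. By
Parseval's identity, the mean of such a character over a nonzero orbit is
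$O(p^{-1/2})$. Hence every element of $\mathfrak{sl}_2(\F_p)$ is a sum of seven
elements of any given nonzero orbit. As we can conjugate by elements of $S$, it now
suffices to find one element of $G_j\setminus G_{j+1}$ in a bounded power of $S$.

For $j=1$, choose a section $\varphi:\SL_2(\F_p)\to S$. If all the elements
$\varphi(x)\varphi(y)\varphi(xy)^{-1}$ lie in $G_2$, then $\varphi$ is a
homomorphism modulo $p^2$. This is impossible, since any lift $I+V$ of a nontrivial
unipotent element has $V^2\equiv0\pmod p$, and thus
$$
(I+V)^p\equiv I+pV\not\equiv I\pmod{p^2}.
$$
For $j\ge2$ we proceed by induction, as the commutator of $I+pV$ and
$I+p^{j-1}V'$ is $I+p^j(VV'-V'V)$ modulo $p^{j+1}$.
\end{proof}

A {\it $K$-approximate subgroup\/} is a symmetric set $A$ containing the identity
such that $A^2$ is covered by $K$ left translates of $A$. We use the following two
results.

\begin{itemize}
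\item If $\eta$ is a symmetric probability measure on a finite group and
$\|\eta*\eta\|_2\ge K_0^{-1}\|\eta\|_2$ with $K_0\ge2$, then for some
$K=K_0^{O(1)}$ there are a $K$-approximate subgroup $A$ and an element $x$ with
$\#A\le K\|\eta\|_2^{-2}$ and $\eta(xA)\ge1/K$, see~\cite[Lemma~1.4.1]{Tao}.
\item There is an absolute constant $c_0>0$ such that any symmetric generating set
$A$ of $\SL_2(\F_p)$ containing the identity satisfies either $A^3=\SL_2(\F_p)$ or
$\#A^3\gg(\#A)^{1+c_0}$. This is the theorem of Helfgott~\cite{Helf},
see~\cite{Kow} for this form.
\end{itemize}

Given a probability measure $\nu$ on matrices which are invertible modulo $p$, let
$\kappa_p(\nu)$ be the largest mass which its image in $\PGL_2(\F_p)$ gives to a
left coset of a subgroup not containing $\PSL_2(\F_p)$.

\begin{lemma}\label{lem:gap}
There is $\delta>0$, depending only on $k$, such that if $p$ is large and
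$\kappa_p(\nu)\le p^{-1/10}$, then convolution with $\nu$ has norm at most
$p^{-\delta}$ on the functions of mean zero in $\ell^2(\PP(\Z/p^k\Z))$.
\end{lemma}

\begin{proof}
We follow~\cite{BG}. Split $\nu$ into two parts according to the quadratic character
of the determinant modulo $p$. A part of mass less than $p^{-1/20}$ is harmless.
Otherwise we normalise it to a probability measure $\nu'$ with
$\kappa_p(\nu')\le p^{-1/20}$. For independent $W,W'$ with law $\nu'$, the element
$W^{-1}W'$ of $\PGL_2(\Z/p^k\Z)$ has two preimages in $G$. Let $\eta$ be the law of
a randomly chosen one. It is symmetric, and its operator norm is the square of that
of $\nu'$.

Let $\eta_j$ be the $2^j$-fold convolution of $\eta$. A proper subgroup of
$\SL_2(\F_p)$ has proper image in $\PSL_2(\F_p)$. So the reduction of $\eta$, and
hence of each $\eta_j$, gives mass at most $p^{-1/20}$ to any left coset of such a
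subgroup.

We claim that for a small $\theta>0$, depending only on $k$,
\begin{equation}\label{eq:flat}
\|\eta_j\|_2^2\le p^{1/2}/\#G\qquad\text{or}\qquad
\|\eta_{j+1}\|_2\le p^{-\theta}\|\eta_j\|_2 .
\end{equation}
Otherwise there is a $K$-approximate subgroup $A$ with $K=p^{O(\theta)}$,
$\#A\le Kp^{-1/2}\#G$ and $\eta_j(xA)\ge1/K$. Its reduction $\overline A$ then
generates $\SL_2(\F_p)$ and has at least $p^{1/20}/K$ elements. Since
$\#\overline A^3\le K^2\#\overline A$, Helfgott's theorem gives
$\overline A^3=\SL_2(\F_p)$. By Lemma~\ref{lem:lift},
$$
\#G=\#A^{3C}\le K^{3C-1}\#A\le K^{3C}p^{-1/2}\#G,
$$
which is false for small $\theta$.

Thus the first inequality in~\eqref{eq:flat} holds for some $j=O(1)$. Every
nontrivial irreducible representation $\pi$ of $G$ has dimension at least $(p-1)/2$.
Indeed, the conjugates of
$u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ generate $G$, so
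$\pi(u)$ has an eigenvalue $\zeta\ne1$, and $u$ is conjugate to $u^{a^2}$ whenever
$p\nmid a$, so all the $\zeta^{a^2}$ are eigenvalues. Plancherel's formula now gives
$$
\|\pi(\eta)\|^{2^{j+1}}=\|\pi(\eta_j)\|^2\le
\frac{\#G\,\|\eta_j\|_2^2}{\dim\pi}\ll p^{-1/2}.
$$
As $G$ is transitive on $\PP(\Z/p^k\Z)$, this proves the lemma.
\end{proof}

From now on we fix
$$
m=\lceil k/\delta\rceil .
$$

\subsection{Non-concentration modulo almost all primes}
For a finitely supported probability measure $\nu$ on nonsingular integer matrices,
we put
$$
\alpha(\nu)=\max_{z,z'\in\PP(\C)}\nu\{W:~Wz=z'\}.
$$

\begin{lemma}\label{lem:sieve}
Let $\cP$ be a finite set of primes $p\ge7$ and let $U\ge1$. Suppose that the
matrices in the support of $\nu$ have norm at most $e^U$ and determinant coprime to
$3$ and to all $p\in\cP$. Then
$$
\E_{p\in\cP}\,\kappa_p(\nu)^3\ll\alpha(\nu)+U/\#\cP .
$$
\end{lemma}

\begin{proof}
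Take independent $W_0,W_1,W_2$ with law $\nu$ and put
$$
V_i=(\adj W_0)W_i,\qquad
\Delta=\det\bigl(V_1^{60}V_2^{60}-V_2^{60}V_1^{60}\bigr).
$$
We recall that two $2\times2$ matrices $V,V'$ over an algebraically closed field
have a common eigenvector if and only if $\det(VV'-V'V)=0$.

A subgroup of $\PGL_2(\F_p)$ which does not contain $\PSL_2(\F_p)$ either fixes a
point of $\PP(\F_p)$, or is cyclic or dihedral, or is isomorphic to $A_4$, $S_4$ or
$A_5$, see~\cite[\S2]{Se2}. In each case the $60$th powers of its elements have a
common fixed point over $\overline\F_p$. So $p\mid\Delta$ whenever $W_0,W_1,W_2$ lie
in one left coset of such a subgroup. Let $\Omega$ be the event
$W_0\equiv W_1\equiv W_2\pmod3$. There are $48$ invertible matrices modulo $3$, and
therefore
$$
\Pr(\Omega\text{ and }p\mid\Delta)\ge(\kappa_p(\nu)/48)^3 .
$$
A nonzero $\Delta$ has $O(U)$ prime divisors. Hence it remains to show that
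$\Pr(\Omega\text{ and }\Delta=0)\le3\alpha(\nu)$.

On $\Omega$ we have $V_i\equiv(\det W_0)I\pmod3$, so the ratio $\zeta$ of the
eigenvalues of $V_i$ satisfies $|\zeta-1|_3\le1/3$. No root of unity other than $1$
has this property. Thus $V_i$ and $V_i^{60}$ have the same eigenvectors, and
$\Delta=0$ implies that $V_1$ and $V_2$ have a common fixed point in $\PP(\C)$. If
$V_1$ is scalar, then $W_1\infty=W_0\infty$, which has probability at most
$\alpha(\nu)$. Otherwise $W_2z=W_0z$ for one of the at most two fixed points $z$ of
$V_1$, which has probability at most $2\alpha(\nu)$.
\end{proof}

\subsection{Products of dependent random matrices}
Let $P\to\infty$, let $\cP$ be a set of $P^{1-o(1)}$ primes in $(P,2P]$, and let
$$
\log P\le U_{m+1}\le\ldots\le U_1\le(\log P)^{O(1)} .
$$

\begin{lemma}\label{lem:extract}
Let $W_1,\ldots,W_m$ and $Y$ be random variables on a finite probability space, where
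$Y$ takes $\exp(O(U_{m+1}))$ values. Suppose that each $W_i$ is an integer matrix of
norm $\exp(O(U_i))$, with determinant coprime to $3$ and to all $p\in\cP$, and that
\begin{equation}\label{eq:guess}
\Pr(W_iz=z')\le\exp\bigl(-U_{i+1}^{5/2}\bigr)
\end{equation}
whenever $z,z'\in\PP(\C)$ are functions of $W_1,\ldots,W_{i-1}$. Let $\sigma$ be a
primitive integer column, and let $\tau_p$ be uniform on $\PP(\Z/p^k\Z)$ and
independent of all these variables. Then the total variation distance between
$$
(W_m\cdots W_1\sigma\bmod p^k,\ Y)\mand(\tau_p,\ Y),
$$
with first coordinates in $\PP(\Z/p^k\Z)$, is $o(1)$ on average over $p\in\cP$.
\end{lemma}

\begin{proof}
Write $W_i^{(p)}$ for $W_i\bmod p^k$ and put $Z_i=(W_{i+1},\ldots,W_m,Y)$, so that
$\mathsf H(Z_i)\ll U_{i+1}$. We define successively random variables
$\Pi_1,\ldots,\Pi_m$, where $\Pi_i$ is a function of $W_i$. Let
$r=\lceil U_{i+1}^{5/4}\rceil$. For any $p_1,\ldots,p_r\in\cP$ the chain rule gives
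$$
\sum_{j=1}^r\mathsf I\bigl(W_i^{(p_j)};Z_i\bigm|\Pi_1,\ldots,\Pi_{i-1},
W_i^{(p_1)},\ldots,W_i^{(p_{j-1})}\bigr)\le\mathsf H(Z_i).
$$
Averaging over $p_1,\ldots,p_r$, we find $j\le r$ and primes $p_1,\ldots,p_{j-1}$
such that $\Pi_i=(W_i^{(p_1)},\ldots,W_i^{(p_{j-1})})$ satisfies
$$
\E_{p\in\cP}\,\mathsf I\bigl(W_i^{(p)};Z_i\bigm|\Pi_1,\ldots,\Pi_i\bigr)
\le\mathsf H(Z_i)/r=o(1).
$$
Note that $\Pi_i$ takes $\exp(O(U_{i+1}^{9/4}))$ values.

Let $\Pi=(\Pi_1,\ldots,\Pi_m)$. As $\Pi_{i+1},\ldots,\Pi_m$ are functions of $Z_i$,
conditioning on them as well does not increase the last mutual information. Hence
$$
\E_{p\in\cP}\sum_{i=1}^m\mathsf I\bigl(W_i^{(p)};
(W_{i+1}^{(p)},\ldots,W_m^{(p)},Y)\bigm|\Pi\bigr)=o(1).
$$
The sum is the mean relative entropy of the joint law of
$W_1^{(p)},\ldots,W_m^{(p)},Y$ given $\Pi$, with respect to the product of its
marginals. By Pinsker's inequality, these two laws are at total variation distance
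$o(1)$ on average over $p$ and $\Pi$.

Next, let $\nu_i$ be the law of $W_i$ given $\Pi$, and let the maximum in
$\alpha(\nu_i)$ be attained at $z(\Pi),z'(\Pi)$. If we substitute any fixed value for
$(\Pi_i,\ldots,\Pi_m)$, these points become functions of $W_1,\ldots,W_{i-1}$. Summing
\eqref{eq:guess} over all such values, we obtain
$$
\E\,\alpha(\nu_i)=\Pr\bigl(W_iz(\Pi)=z'(\Pi)\bigr)
\le\exp\bigl(O(U_{i+1}^{9/4})-U_{i+1}^{5/2}\bigr)\le P^{-1}.
$$
By Lemma~\ref{lem:sieve} and Markov's inequality, with probability $1-o(1)$ over $p$
and $\Pi$ we have $\kappa_p(\nu_i)\le p^{-1/10}$ for all $i$. In this case
Lemma~\ref{lem:gap} shows that, under the product law, $W_m\cdots W_1\sigma$ is at
total variation distance $O(p^{k/2-m\delta})=o(1)$ from $\tau_p$. Under this law it
is also independent of $Y$. Averaging over $\Pi$ and $p$ finishes the proof.
\end{proof}

\section{Chains of sublattices}\label{sec:chains}

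\subsection{Preliminaries}
Given a pair $(\xi,t)$ and a positive integer $d$, we put
\begin{equation}\label{eq:Ld}
\begin{split}
\Lambda_d=\Lambda_d(\xi,t)
&=d^{-k/2}\bigl\{(e^{-t}x,\,e^t(x\xi-y)):~x\in d^k\Z,\ y\in\Z\bigr\}\\
&=\Lambda\bigl(d^k\xi,\ t-\tfrac k2\log d\bigr),
\end{split}
\end{equation}
and define the {\it transition matrix\/}
$$
W(d)=d^{k/2}g(\Lambda_d)g(\Lambda_1)^{-1}.
$$
Let $\sigma$ be the primitive integer column formed by the values of $x$ which
correspond to the two rows of $g(\Lambda_1)$. The rows of $W(d)$ form a basis of
$\{v\in\Z^2:~d^k\mid v\sigma\}$. Hence $W(d)$ is an integer matrix of determinant
$d^k$, its entries have no common factor, and $W(d)\sigma\equiv0\pmod{d^k}$. Moreover,
\begin{equation}\label{eq:last}
\Lambda_{dp}=\cH_p\bigl(g(\Lambda_d),W(d)\sigma\bigr)\qquad\text{if } p\nmid d .
\end{equation}
We also have $W(dd')=W'(d')W(d)$, where $W'$ refers to the pair
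$(d^k\xi,t-\frac k2\log d)$.

We fix an integer $s\ge3$ and put $M=ms$. Let $L$ be a large integer. Until the end of
Section~\ref{sec:proof}, the symbol $o(1)$ refers to $L\to\infty$. A {\it system of
scales\/} is a sequence $P_1,\ldots,P_{M+1}$ with
$$
L^{6^{M+1-j}}\le\log P_j\le L^{2\cdot6^{M+1-j}} .
$$
Writing $P=P_{M+1}$, we have
\begin{equation}\label{eq:scales}
\log P_j\ge(\log P_{j+1})^3\mand\log P_1\le(\log P)^{O(1)} .
\end{equation}
All our estimates are uniform over such systems. Let $\cP_j$ be the set of primes in
$(P_j,e^{1/L}P_j]$. Since $L\le\log P_j$, the prime number theorem gives
$\#\cP_j\sim P_j/(L\log P_j)$.

For a real nonprincipal character $\chi$ of modulus at most $\exp(\sqrt{\log x})$ we
have
$$
\psi(x,\chi)=-x^\beta/\beta+O\bigl(x\exp(-c\sqrt{\log x})\bigr)
$$
with an absolute $c>0$, where the first term is present only if there is an
exceptional zero $\beta$, see~\cite[Chapter~20]{Dav}. This term decreases with $x$. So,
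if the modulus is at most $\exp(\sqrt{\log P_j})$, then
\begin{equation}\label{eq:split}
\#\{p\in\cP_j:~\chi(p)=1\}\le(1/2+o(1))\#\cP_j .
\end{equation}

We also need a simple packing bound.

\begin{lemma}\label{lem:pack}
Let $R\ge1$. Consider a family of subsets of a set of $h$ elements, each of size at
least $h/R$, in which any two members share at most $h/(4R^2)$ elements. Then the
family has at most $2R$ members.
\end{lemma}

\begin{proof}
The union of $\lceil2R\rceil$ members would have at least
$2h-R(2R+1)h/(4R^2)>h$ elements.
\end{proof}

\subsection{Exceptional pairs}
In the rest of this section we consider one {\it block\/}, that is, $s$ consecutive
scales, together with the scale which follows them. We relabel these as
$P_1,\ldots,P_{s+1}$ and put
$$
R=P_s^{1/2}.
$$
We say that $(\xi,t)$ is {\it exceptional\/} for the block if either
\begin{itemize}
\item[(E1)] $P_1^{k/2}P_2^{-k}\le\hgt\Lambda(\xi,t)\le P_1^{k/2}P_2^k$, or
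\item[(E2)] there are coprime integers $x,y$ such that $x$ is divisible by at least
$\#\cP_1/R$ primes from $\cP_1$ and the length of $(e^{-t}x,e^t(x\xi-y))$ is between
$P_1^{-k}$ and $P_1^{9k}$.
\end{itemize}

\begin{lemma}\label{lem:rare}
For any $\xi$ and any interval of length $T\ge P_1$, the set of $t$ in this interval
for which $(\xi,t)$ is exceptional has measure $o(T)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exc}, the condition~(E1) holds on a set of measure
$O(T\log P_2/\log P_1)=o(T)$.

For~(E2), consider an interval of length $P_1^{1/2}$. If $(x,y)\ne\pm(x',y')$ both
occur in~(E2) at some points of this interval, then
$$
0<|xy'-x'y|\le P_1^{18k}\exp(P_1^{1/2}).
$$
So at most $P_1^{1/2}$ primes from $\cP_1$ divide both $x$ and $x'$. Since
$R=P_1^{o(1)}$, Lemma~\ref{lem:pack} shows that at most $2R$ pairs $\pm(x,y)$ occur.
Each of them satisfies the condition on the length for a set of $t$ of measure
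$O(\log P_1)$, and $R\log P_1=o(P_1^{1/2})$.
\end{proof}

\subsection{Non-concentration of transition matrices}
We choose $p_j\in\cP_j$, $1\le j\le s$, uniformly and independently, and put
$W=W(p_1\cdots p_s)$. We call the tuple $(p_1,\ldots,p_s)$ {\it low\/} if
$$
\hgt\Lambda_{p_1\cdots p_j}\le P_{j+1}^k,\qquad 0\le j\le s .
$$
We have $W=A_s\cdots A_1$, where
$$
A_j=p_j^{k/2}g(\Lambda_{p_1\cdots p_j})g(\Lambda_{p_1\cdots p_{j-1}})^{-1}
$$
is a transition matrix of determinant $p_j^k$. For a low tuple and large $L$,
\begin{equation}\label{eq:norms}
\|A_j\|\le P_j^{2k}\mand\|W\|\le P_1^{3k}.
\end{equation}

\begin{lemma}\label{lem:spread}
If $(\xi,t)$ is not exceptional, then there is a set $\cB$ of tuples, of probability
at most $(2/3)^{s-2}+o(1)$, such that for all $z,z'\in\PP(\C)$ we have
$$
\Pr\bigl(\text{the tuple is low, is not in $\cB$, and $Wz=z'$}\bigr)\le1/R .
$$
\end{lemma}

\begin{proof}
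Say that a tuple {\it realises\/} $(z,z')$ if it is low and $Wz=z'$. Call $(z,z')$
{\it heavy\/} if it is realised with probability greater than $1/R$. We let $\cB$
consist of the tuples which realise some heavy pair, and only need to estimate
$\Pr(\cB)$.

Let $(z,z')$ be heavy. Since $\#\cP_s\ge R$, it is realised by two tuples which differ
only in $p_s$. If $A_s$ and $A_s'$ are their last matrices, then $A_s\adj A_s'$ fixes
$z'$. This matrix is not scalar, because $A_s$ and $A_s'$ are primitive and have
different determinants. By~\eqref{eq:norms}, the point $z'$ is a zero of a primitive
irreducible integral binary form $F'$, of degree $1$ or $2$, with coefficients
$O(P_s^{4k})$. Taking the primitive part of $F'\circ W$, we see that $z$ is a zero of
such a form $F$, of the same degree, with coefficients at most $P_1^{7k}$ in absolute
value. Up to sign, $F$ and $F'$ are determined by $z$ and $z'$.

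For every tuple which realises $(z,z')$ we therefore have
\begin{equation}\label{eq:forms}
F\circ\adj W=cF'
\end{equation}
with a nonzero integer $c$. Modulo $p_j$, the matrix $W$ has rank one and its kernel is
spanned by $\sigma$. Hence $\adj W\equiv\sigma\rho_j\pmod{p_j}$ for some row
$\rho_j\not\equiv0\pmod{p_j}$, and we have the congruence of forms
\begin{equation}\label{eq:cong}
cF'(\mathbf x)\equiv F(\sigma)(\rho_j\mathbf x)^{\deg F}\pmod{p_j}.
\end{equation}

\medskip\noindent\textbf{Case 1.} $\deg F=1$. We show that this case does not occur.
Regard $F$ and $F'$ as primitive rows $v$ and $v'$. By~\eqref{eq:forms} we have
$v'W=bv$, where $b$ is an integer and $bc=\det W$. Thus
$$
v'g(\Lambda_{p_1\cdots p_s})=b(\det W)^{-1/2}\,vg(\Lambda_1).
$$
The left hand side has length between $P_{s+1}^{-k}$ and $O(P_s^{4k}P_{s+1}^k)$. As
$s\ge3$, this length is $P_2^{o(1)}$.

Suppose that $p_1\nmid v\sigma$. Then $p_1\nmid c$ by~\eqref{eq:cong}, so
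$p_1^k\le|b|\le\det W$. Hence $|b|(\det W)^{-1/2}$ differs from $p_1^{k/2}$ by a factor
of at most $(p_2\cdots p_s)^{k/2}$. It follows that the primitive vector
$vg(\Lambda_1)$ has length between $P_1^{-k/2}P_2^{-k}$ and $P_1^{-k/2}P_2^k<1$. It is
therefore a shortest vector, and~(E1) holds, contrary to our assumption.

So $p_1\mid v\sigma$ for every tuple which realises $(z,z')$. As the pair is heavy,
$x=v\sigma$ is divisible by at least $\#\cP_1/R$ primes from $\cP_1$. The length of
$vg(\Lambda_1)$ is between $P_1^{-k}$ and $O(P_1^{8k})$. Thus~(E2) holds, which is
again a contradiction.

\medskip\noindent\textbf{Case 2.} $\deg F=2$. For $j<s$ we have $0<|\disc F'|<p_j$,
while the right hand side of~\eqref{eq:cong} has discriminant zero. Hence $p_j\mid c$,
and so
\begin{equation}\label{eq:div}
p_j\mid F(\sigma),\qquad 1\le j<s .
\end{equation}
In particular, the set $\cZ(F)=\{p\in\cP_1:~p\mid F(\sigma)\}$ has at least
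$\#\cP_1/R$ elements.

If two heavy pairs give forms $F_1\ne\pm F_2$, then their resultant is a nonzero
integer of size $P_1^{O(1)}$, divisible by every prime in $\cZ(F_1)\cap\cZ(F_2)$. So
this intersection has $O(1)$ elements. By Lemma~\ref{lem:pack}, at most $2R$ forms
$\pm F$ arise from heavy pairs, and only $O(R^2)=o(\#\cP_1)$ primes lie in more than one
of the sets $\cZ(F)$.

Now fix any other prime $p_1$. All tuples in $\cB$ which start with $p_1$
satisfy~\eqref{eq:div} with the same form $F$. Fix one form $F'$ which accompanies $F$
in a heavy pair. By~\eqref{eq:forms}, the discriminants of $F$ and $F'$ differ by a
rational square factor. Hence an odd prime $p\mid F(\sigma)$ either divides
$\disc F\disc F'$ or satisfies
$$
\left(\frac{\disc F'}p\right)=1 .
$$
Let $2\le j<s$. By~\eqref{eq:scales}, there are $O(\log P_1)=o(\#\cP_j)$ primes of the
first kind. The integer $\disc F'$ is not a square and is $O(P_s^{8k})$, so
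by~\eqref{eq:scales} the bound~\eqref{eq:split} applies to primes of the second kind.
Thus $p_j\mid F(\sigma)$ with probability at most $2/3$. These $s-2$ events are
independent, which gives the required bound on $\Pr(\cB)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lattice}}\label{sec:proof}

\subsection{An average over products of primes}
We return to the full system $P_1,\ldots,P_{M+1}$. We choose $p_j\in\cP_j$,
$1\le j\le M$, and $p\in\cP_{M+1}$ uniformly and independently, and put
$d=p_1\cdots p_M$.

\begin{lemma}\label{lem:key}
Let $f\in C_c(X)$ with $|f|\le1$ and $\mu(f)=0$. Let $\eps>0$, and let $s\ge3$ satisfy
$m(2/3)^{s-2}\le\eps$. If $L$ is large enough, then for every system of scales, every
$\xi$ and every $T\ge P_1$ we have
$$
\frac1T\int_0^T\bigl|\E\,f(\Lambda_{dp}(\xi,t))\bigr|\,dt\le3\eps .
$$
\end{lemma}

\begin{proof}
We split $p_1,\ldots,p_M$ into $m$ blocks of $s$ consecutive primes and put
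$d_i=p_1\cdots p_{is}$, with $d_0=1$. By~\eqref{eq:Ld}, once the earlier blocks are
fixed, the results of Section~\ref{sec:chains} apply to the $i$th block with the
starting pair
$$
\bigl(d_{i-1}^k\xi,\ t-\tfrac k2\log d_{i-1}\bigr).
$$
Let $W_i$ be the transition matrix of this block, so that $W(d)=W_m\cdots W_1$.

Take $B$ from Lemma~\ref{lem:Hecke}. For a given $t$, let $\cG$ be the event, depending
only on $p_1,\ldots,p_M$, that
\begin{itemize}
\item[(a)] $\hgt\Lambda_d\le P^k$;
\item[(b)] $P^{-k/2}\hgt\Lambda_d\notin[B^{-1},2^kB]$;
\item[(c)] for each block, the starting pair is not exceptional and the tuple of primes
is not in the corresponding set $\cB$.
\end{itemize}
If~(a) fails, then $\hgt\Lambda_{dp}\gg P^{k/2}$ by~\eqref{eq:height}, and so
$f(\Lambda_{dp})=0$. On average over $t$, the condition~(b) fails with probability
$o(1)$ by Lemma~\ref{lem:exc}, and~(c) fails with probability at most $\eps+o(1)$ by
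Lemmas~\ref{lem:rare} and~\ref{lem:spread}. Hence it suffices to show that, uniformly
in $t$,
\begin{equation}\label{eq:goal}
\bigl|\E\,\mathbf 1_\cG f(\Lambda_{dp})\bigr|\le\eps+o(1).
\end{equation}

We may assume that $\Pr(\cG)\ge\eps$, and from now on we condition on $\cG$. By~(a),
\eqref{eq:height} and~\eqref{eq:scales},
$$
\hgt\Lambda_{p_1\cdots p_j}\le P^k(p_{j+1}\cdots p_M)^{k/2}\le P_{j+1}^k,
\qquad 0\le j\le M,
$$
so every block is low. Put $U_i=\log P_{(i-1)s+1}$ for $1\le i\le m+1$.
By~\eqref{eq:norms} we have $\|W_i\|\le\exp(3kU_i)$. If $z$ and $z'$ depend only on the
earlier blocks, then Lemma~\ref{lem:spread} gives
$$
\Pr(W_iz=z'\mid\cG)\le\eps^{-1}P_{is}^{-1/2}\le\eps^{-1}\exp\bigl(-U_{i+1}^3/2\bigr).
$$
Thus~\eqref{eq:guess} holds.

The matrix $g=g(\Lambda_d)$ has norm $O(P^k)$. We divide this part of $\SL_2(\R)$ into
$P^{O(1)}$ cells of diameter at most $P^{-2k}$, fix a point in each cell, and let $Y$ be
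the chosen point in the cell of $g$. Then $Y^{-1}g=I+o(1)$ and
$\cH_p(g,\tau)=\cH_p(Y,\tau)Y^{-1}g$. Since $f$ is uniformly continuous,
$$
f(\cH_p(g,\tau))=f(\cH_p(Y,\tau))+o(1)
$$
uniformly in $p$ and $\tau$. Using~\eqref{eq:last} and Lemma~\ref{lem:extract}, we obtain
\begin{align*}
\E\bigl(f(\Lambda_{dp})\bigm|\cG\bigr)
&=\E\bigl(f(\cH_p(Y,W_m\cdots W_1\sigma))\bigm|\cG\bigr)+o(1)\\
&=\E\bigl(f(\cH_p(Y,\tau_p))\bigm|\cG\bigr)+o(1)\\
&=\E\bigl(f(\cH_p(g,\tau_p))\bigm|\cG\bigr)+o(1).
\end{align*}
By~(b) and Lemma~\ref{lem:Hecke}, the last expectation is at most $\eps$ in absolute
value, and~\eqref{eq:goal} follows.
\end{proof}

\subsection{Application of the Tur\'an--Kubilius inequality}
Let $f$, $\eps$ and $s$ be as in Lemma~\ref{lem:key}, and put
$\phi(n)=\mu_{n^k\xi,T}(f)$, so that $|\phi|\le1$.

Let $\cQ_j$ be the set of primes $p$ with
$L^{6^{M+1-j}}<\log p\le L^{2\cdot6^{M+1-j}}$. By Mertens' theorem,
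$E_j=\sum_{p\in\cQ_j}1/p\gg\log L$. The Tur\'an--Kubilius inequality states that
$$
\E_{n\le N}\bigl(\#\{p\in\cQ_j:~p\mid n\}-E_j\bigr)^2\ll E_j .
$$
So, if $N$ is large in terms of $L$, Cauchy's inequality gives
$$
\E_{n\le N}\,\phi(n)=\sum_{p\in\cQ_j}\frac1{E_jp}\,\E_{n\le N/p}\,\phi(np)
+O\bigl(E_j^{-1/2}\bigr),
$$
and the same holds for any function bounded by $1$ in place of $\phi$. We apply this
successively for $j=1,\ldots,M+1$.

Each $\cQ_j$ is the disjoint union of the sets $\cP_j$ with $L\log P_j\in\Z$ which it
contains. On each of these the weights $1/p$ are constant up to a factor $1+O(1/L)$, and
replacing the range $n\le N/(dp)$ by $n\le N/(P_1\cdots P_{M+1})$ changes an average by
$O(1/L)$. Therefore, up to an error $o(1)$, the average $\E_{n\le N}\phi(n)$ is a convex
combination, over systems of scales and over integers $n$, of the expectations
$\E\,\phi(ndp)$.

By~\eqref{eq:Ld},
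$$
\phi(ndp)=\frac1T\int_0^Tf\bigl(\Lambda_{dp}(n^k\xi,t)\bigr)\,dt
+O\left(\frac{\log P_1}T\right).
$$
We now fix a large $L$ and apply Lemma~\ref{lem:key} to $n^k\xi$. This gives
$|\E_{n\le N}\phi(n)|\le4\eps$ for all large $N$ and $T$. As $\eps$ is arbitrary, we have
shown that, uniformly in $\xi$,
\begin{equation}\label{eq:mean}
\E_{n\le N}\,\mu_{n^k\xi,T}(f)\to0\qquad\text{as }\min\{N,T\}\to\infty .
\end{equation}

\subsection{Conclusion of the proof}
Let $\mu'$ be a limit point as in Theorem~\ref{thm:lattice}. Passing to a subsequence, we
may assume that the measures $\E_{n\le N_i}\,\mu_{n^k\xi_i,T_i}$ converge as well.
By~\eqref{eq:mean}, their limit vanishes on every $f\in C_c(X)$ with $\mu(f)=0$, so it is
a multiple of $\mu$. Since $\liminf\#\cS_i/N_i>0$, the measure $\mu'$ is bounded by a
multiple of this limit. Since $T_i\to\infty$, it is also invariant under the diagonal
flow. As $\mu$ is ergodic, $\mu'=c\mu$, and clearly $0\le c\le1$.

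\section{Proofs of the results on continued fractions}

\subsection{Proof of Theorem~\ref{thm:real}}
If the statement is false, then there are $\xi_i$, $N_i$, $T_i$ and $\cS_i$ as in
Theorem~\ref{thm:lattice} such that one and the same of the three inequalities
$$
D_\bu-\gamma(\bu)D>\eps T_i,\qquad \gamma(\bu)D-D_\bu>\eps T_i,\qquad
D>(\lambda+\eps)T_i
$$
holds at $(n^k\xi_i,T_i)$ for all $i$ and all $n\in\cS_i$. Along a subsequence, the
measures of Theorem~\ref{thm:lattice} converge to $c\mu$. The functions $\Phi_\bu$ and
$\Phi_\emptyset$ are bounded, compactly supported and continuous almost everywhere with
respect to this limit. So, by Lemma~\ref{lem:Phi}, the averages of $D_\bu/T_i$ and
$D/T_i$ over $\cS_i$ tend to $c\lambda\gamma(\bu)$ and $c\lambda\le\lambda$,
respectively. This contradicts each of the three inequalities.

\subsection{Proof of Theorem~\ref{thm:fixed}}
We first observe that if $\vartheta$ is generic, $T_i\to\infty$ and
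$e^{2T_i}|\xi_i-\vartheta|\to0$, then
\begin{equation}\label{eq:initial}
D(\xi_i,T_i)\sim\lambda T_i .
\end{equation}
Indeed, $\Lambda(\xi_i,t)$ is the image of $\Lambda(\vartheta,t)$ under a shear of size
$e^{2t}|\xi_i-\vartheta|$. Hence $\mu_{\xi_i,T_i}\to\mu$, and Lemma~\ref{lem:Phi} applies.

Fix $0<\eta<1/(2k)$. For $x\in(0,1)$ put $n=\lfloor xq^{1/k}\rfloor$, so that
$|n^k/q-x^k|\le kq^{-1/k}$. For almost all $x$ the number $x^k$ is generic, and
then~\eqref{eq:initial} gives
$$
\ell(n^k/q)+1\ge D(n^k/q,\eta\log q)\sim\lambda\eta\log q,\qquad q\to\infty .
$$
Convergence almost everywhere implies convergence in measure. Taking $\eta$ close to
$1/(2k)$, we obtain the lower bound on $\ell(n^k/q)$ for all but $o(q^{1/k})$ values of
$n$.

Finally, with $T=\log q$ we have
$$
D(n^k/q,T)=\ell(n^k/q)+1\mand D_\bu(n^k/q,T)=\ell_\bu(n^k/q).
$$
We apply Theorem~\ref{thm:real} with $\xi=1/q$, $N=\lfloor q^{1/k}\rfloor$ and an
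arbitrarily small number in place of $\eps$. This gives the upper bound on the length
and, after division by $\ell(n^k/q)\gg\log q$, the statement about frequencies.

\subsection{Proof of Theorem~\ref{thm:irr}}
Since $\xi$ is irrational and not a Liouville number, the inequalities of Weyl and of
Erd\H os and Tur\'an show that the fractional parts $\{n^k\xi\}$, $n\le N$, have
discrepancy $O(N^{-\eta})$ for some $\eta\in(0,1)$. For $x\in(0,1)$, the
$\lceil xN\rceil$th smallest of them is thus $x+O(N^{-\eta})$. We
apply~\eqref{eq:initial} with $\vartheta=x$ and $T=\min\{A,\eta/3\}\log N$. As before,
this shows that $D(n^k\xi,A\log N)\gg\log N$ for all but $o(N)$ integers $n\le N$. It
remains to use Theorem~\ref{thm:real} with $T=A\log N$.

\section{Comments}\label{sec:comm}

The constant $c$ of Theorem~\ref{thm:lattice} cancels in the frequencies of words, but not
in the length. To obtain $\ell((a/b)^k)\sim k\lambda\log b$ for almost all $a/b$, one has
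to show that $c=1$ for these numbers. This would imply that for almost all $a/b$ no partial
quotient of $(a/b)^k$ exceeds $b^\eps$, which is a statement about unusually small values
of the linear forms $xa^k-yb^k$. We have not been able to prove it for any $k\ge2$.

The number $m$ of blocks depends on $k$, and the argument needs $n$ to have $ms+1$ prime
factors in prescribed ranges. For this reason it says nothing about a fixed fraction as
in~\eqref{eq:MF}, or about prime values of $n$.

\end{document}
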